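\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sympl}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Imm}{Im}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
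\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rmk}[Thm]{Remark}

\title{On Jacobi--Weierstrass mock modular forms of minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfes, Funke, Mertens, and Rosu gave a closed formula for a $\xi$-preimage of a rational newform of weight $k\geq2$. It has poles and takes values in an infinite-dimensional representation. For an arbitrary cusp form we give a closed formula without poles in dimension $k$. We prove that for $k\geq 3$ this dimension is optimal among all finite expressions in Riemann theta functions, Eichler integrals and their inverse functions, and we determine the representations that attain it. The lower bound follows from an algebraic independence theorem for mock modular forms of negative integral weight.
\end{abstract}
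\maketitle

\section{Introduction}

A harmonic weak Maass form transforms like a modular form but is only required to be harmonic. Bruinier and Funke \cite{BF} introduced these functions and proved that the operator
\[
\xi_{2-k}F=2iv^{2-k}\,\overline{\partial F/\partial\overline\tau},\qquad \tau=u+iv,
\]
maps those of weight $2-k$ onto the cusp forms of weight $k$. The holomorphic part of a preimage of $f$ is a \emph{mock modular form} with \emph{shadow} $f$.

Preimages have been constructed from Poincar\'e series \cite{Br,BO} and, for CM forms, from theta lifts \cite{ELS}. Candelori \cite{Ca} and Brown \cite{Bro} described them through algebraic de Rham cohomology, by integrating weakly holomorphic forms.

In weight $2$ there is also a closed formula. Guerzhoy \cite{Gu} and Alfes, Griffin, Ono, and Rolen \cite{AGOR} evaluate the completed Weierstrass $\zeta$-function at the Eichler integral of a rational newform. Alfes and Mertens \cite{AM} treat other coefficient fields by means of Riemann theta functions.

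Alfes, Funke, Mertens, and Rosu \cite{AFMR} carried this construction to weight $k\geq2$. Put $m=k-2$, $W_m=\Sym^m(\CC^2)$, $\bv(\tau)=\tau e_1+e_2$, and
\[
G_f(\tau)=f(\tau)\bv(\tau)^m,\qquad \E_f(\tau,x)=\int_\tau^xG_f(t)\,dt,\qquad \E_f(\tau)=\E_f(\tau,\infty).
\]
Let $V$ be the space of all functions $\varphi:\SL_2(\ZZ)\to W_m$, with the action $(\rho(\gamma)\varphi)(M)=\gamma\varphi(\gamma^{-1}M)$. It contains $W_m$ as the constant functions. For a rational newform $f$ with period lattice $\Lambda_f$, their \emph{Jacobi--Weierstrass form} is
\[
F^{\mathrm{JW}}(\tau,M)=M\widehat\zeta\bigl(M^{-1}\E_f(\tau)\bigr),
\]
where $\widehat\zeta$ applies the completed $\zeta$-function of $\Lambda_f$ to each coordinate. Their main theorem states that $F^{\mathrm{JW}}$ is a $V$-valued polar harmonic weak Maass form of weight $0$ with image $\frac{2\pi i}{\Vol(\Lambda_f)}G_f$ under $\xi_0$.

This theorem requires rational coefficients, its target has infinite dimension, and for $k\geq3$ the poles are dense in $\HH$ (Remark~\ref{rmk:dense}). We first remove all three restrictions. Throughout, $\Gamma$ is any subgroup of finite index in $\SL_2(\ZZ)$.

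\begin{Thm}\label{thm:constr}
Let $k\geq2$ and $0\neq f\in S_k(\Gamma)$, and put $F_f(\tau,M)=\frac1{2i}\overline{\E_f(\tau,M\infty)}$.
\begin{enumerate}
\item The function $F_f$ is a harmonic weak Maass form of weight $0$ without poles, and $\xi_0F_f=G_f$. It takes values in a subrepresentation of $V$ of dimension $k$.
\item Whenever $F^{\mathrm{JW}}$ is defined, $F^{\mathrm{JW}}+\frac{2\pi i}{\Vol(\Lambda_f)}F_f$ is $\rho$-equivariant and is meromorphic in $\tau$ for each $M$.
\item There are holomorphic functions $\psi_x$ on $\HH$, depending only on $k$, such that
\[
\widetilde F_f(\tau)=\frac1{2i}\sum_{x\in\PP^1(\QQ)}\psi_x(\tau)\,\overline{\E_f(\tau,x)}
\]
is a $W_m$-valued harmonic weak Maass form without poles, and $\xi_0\widetilde F_f=G_f$.
\end{enumerate}
\end{Thm}

Part (3) reaches the natural target $W_m$, of dimension $k-1$, by an infinite sum. A full analogue of the weight $2$ construction would reach it by a finite formula. To decide whether one exists, we admit a wide class of formulas. A function is \emph{of Weierstrass type} if it is built in finitely many steps from exponentials, Riemann theta functions $\theta(\Omega,z)$ of any genus, and Eichler integrals of holomorphic modular forms of any level and any weight $\geq2$. The permitted steps are algebraic operations, differentiation, composition, and solving implicit equations (Definition~\ref{def:W}). Both $\Omega$ and $z$ may vary. The constructions of \cite{AGOR,AM,AFMR} and the form $F_f$ are all of this type.

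Write $r_h$ for the period cocycle of a modular form $h$. Our main result is the following.

\begin{Thm}\label{thm:main}
Let $0\neq f\in S_k(\Gamma)$. Consider the finite-dimensional representations $U\supset W_m$ of $\Gamma$ for which $G_f$ is the image under $\xi_0$ of a $U$-valued polar harmonic weak Maass form of Weierstrass type.
\begin{enumerate}
\item The least dimension of such a $U$ is $1$ if $k=2$, and is $k$ if $k\geq3$. It is attained by a form without poles.
\item If $k\geq3$, then $W_m$ is never a direct summand of $U$.
\item If $k\geq 3$, those $U$ of dimension $k$ are exactly the extensions of the trivial representation by $W_m$ with cocycle $\overline{r_f}+r_h$, where $h\in M_k(\Gamma)$.
\end{enumerate}
\end{Thm}

The lower bound comes from a stronger statement, which we give here for scalar-valued forms.

\begin{Thm}\label{thm:scalar}
Let $f_1,\dots,f_r$ be cusp forms for $\Gamma$ of integral weights $k_j\geq3$, those of each weight being linearly independent. Let $H_j$ be a mock modular form of weight $2-k_j$ with shadow $f_j$. Then the functions
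\[
d^{\ell}H_j/d\tau^{\ell},\qquad 1\leq j\leq r,\quad 0\leq \ell\leq k_j-2,
\]
are algebraically independent over $\CC(\tau,y_1,\dots,y_n)$ for every tuple $(y_1,\dots,y_n)$ of Weierstrass type.
\end{Thm}

The range of $\ell$ is sharp, since the next derivative is weakly holomorphic by Bol's identity.

\begin{rmk}
Theorem~\ref{thm:constr} is elementary, and its ingredients have precedents. Extensions of symmetric powers were used for mock modular forms by Mertens and Raum \cite{MR}. The series in (3) is a variant of Knopp's generalized Poincar\'e series \cite{Kn} and of the second order Eisenstein series of \cite{AMR}. The mere existence of $W_m$-valued preimages is known from \cite{BF,Ca,Bro}. Part (2) gives a function that cancels the poles of $F^{\mathrm{JW}}$, a problem raised in \cite[Section 5]{AFMR}. We do not address the algebraicity of Fourier coefficients that is also mentioned there.

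The closest predecessor of Theorem~\ref{thm:scalar} is Matthes' criterion \cite{Ma} for the algebraic independence of primitives of meromorphic quasimodular forms of level one. It does not involve theta functions or compositions. Our use of derivations follows Ax \cite{Ax}, Wilkie \cite{Wi}, and Jones, Kirby, and Servi \cite{JKS}. Proposition~\ref{prop:AS} is a form of the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag, and Nagloo \cite{BCFN}. Pila and Tsimerman \cite{PT} relate such theorems to integration in finite terms.
\end{rmk}

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:W} defines functions of Weierstrass type and treats weight $2$. We prove Theorem~\ref{thm:constr} in Section~\ref{sec:constr}. Section~\ref{sec:der} constructs the derivations from which Theorems~\ref{thm:main} and~\ref{thm:scalar} are deduced in Section~\ref{sec:main}. Section~\ref{sec:ex} contains two examples.

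\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic weak Maass forms}
Let $U$ be a finite-dimensional representation of $\Gamma$. A $U$-valued function $F$ on $\HH$ is a \emph{polar harmonic weak Maass form of weight $0$} if
\begin{enumerate}
\item $F(\gamma\tau)=\gamma F(\tau)$ for all $\gamma\in\Gamma$;
\item $F$ is the sum of a meromorphic and an antiholomorphic function;
\item for each $\sigma\in\SL_2(\ZZ)$ there is a $C$ with $F(\sigma\tau)=O(e^{Cv})$ as $v\to\infty$, uniformly for bounded $u$.
\end{enumerate}
We omit ``polar'' if $F$ has no poles in $\HH$. Suppose that $U\supset W_m$. We call $F$ a \emph{preimage} of $G_f$, and write $\xi_0F=G_f$, if $\partial F/\partial\overline\tau=-\frac1{2i}\overline{G_f}$. Equivalently,
\begin{equation}\label{eq:plus}
F^+:=F-\tfrac1{2i}\overline{\E_f}
\end{equation}
is meromorphic.

\subsection{Eichler integrals}
For $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ we have $\sigma\bv(\tau)=(c\tau+d)\bv(\sigma\tau)$. Hence, for $h\in M_{m+2}(\Gamma)$,
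\begin{equation}\label{eq:equiv}
\E_h(\sigma\tau,\sigma x)=\sigma\,\E_{h|\sigma}(\tau,x).
\end{equation}
If $h$ is cuspidal, both endpoints may be cusps. Put $\E_h(\tau)=\E_h(\tau,x_0)$, where $x_0=\infty$ if $h$ is cuspidal and $x_0=i$ otherwise. Then
\begin{equation}\label{eq:cocycle}
\E_h(\gamma\tau)=\gamma\E_h(\tau)+r_h(\gamma),\qquad r_h(\gamma)=\E_h(\gamma x_0,x_0),
\end{equation}
for $\gamma\in\Gamma$. The Eichler--Shimura isomorphism is the bijection
\begin{equation}\label{eq:ES}
M_{m+2}(\Gamma)\times S_{m+2}(\Gamma)\longrightarrow H^1(\Gamma,W_m),\qquad (h,f)\longmapsto[r_h+\overline{r_f}].
\end{equation}
For a cocycle $c$ with values in a representation $T$, we write $U(c)$ for the space $T\oplus\CC$ with the action $\gamma(a,x)=(\gamma a+xc(\gamma),x)$.

\subsection{Some Hodge theory}
Let $\Gamma\subset\Gamma(3)$ and $Y=\Gamma\backslash\HH$. Then $W_m$ underlies a rational variation of Hodge structure on $Y$ with the $m+1$ types $(m,0),\dots,(0,m)$. We normalize the first homology of an abelian scheme to have types $(1,0),(0,1)$. All variations below are pull-backs of these. We use the following results, in which $C$ is a smooth connected algebraic curve and $\Fil$ is the Hodge filtration.
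\begin{enumerate}
\item[(H1)] The monodromy of an abelian scheme over a smooth variety is semisimple. The Hodge components of a flat homomorphism between two variations are flat \cite[4.1, 4.2]{De2}.
\item[(H2)] For a variation $L$, the group $H^1(C,L)=H^1(\pi_1(C),L)$ carries a mixed Hodge structure, functorial in $C$ and $L$ \cite[\S13]{Zu}.
\item[(H3)] We have $\Fil^1H^1(Y,W_m)=\{[r_h]:h\in M_{m+2}(\Gamma)\}$ \cite[\S\S12, 13]{Zu}.
\item[(H4)] If $L$ is the first homology of an abelian scheme over $C$, the class of an algebraic section lies in $\Fil^1H^1(C,L)$ \cite[\S\S9, 14]{Zu}. Indeed, it is a Leray component of the Chern class of the corresponding line bundle on the dual abelian scheme.
\end{enumerate}

\section{Functions of Weierstrass type}\label{sec:W}

Let $\HH_g$ be the Siegel upper half-space. The \emph{basic functions} are the following, together with their partial derivatives of all orders:
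\begin{enumerate}
\item[(a)] the coordinates of $\E_h$, where $h$ is a holomorphic modular form of integral weight $\geq2$ for any subgroup of finite index in $\SL_2(\ZZ)$;
\item[(b)] for any $g\geq1$, the function on $\HH_g\times\CC^g\times\CC$ given by
\[
\Theta(\Omega,z,w)=e^{\pi iw}\theta(\Omega,z),\qquad\theta(\Omega,z)=\sum_{n\in\ZZ^g}e^{\pi in^t\Omega n+2\pi in^tz}.
\]
\end{enumerate}

\begin{Def}\label{def:W}
A \emph{Weierstrass system} on a disc $B\subset\HH$ is a tuple $(y_1,\dots,y_n)$ of holomorphic functions on $B$ satisfying $n$ equations $\Phi_i(\tau,y_1,\dots,y_n)=0$ such that
\begin{enumerate}
\item each $\Phi_i$ is a polynomial over $\CC$ or has the form $y_a-\phi(y_{b_1},\dots,y_{b_d})$ with $\phi$ basic;
\item $\det(\partial\Phi_i/\partial y_j)$ does not vanish identically along the solution.
\end{enumerate}
A tuple of functions is \emph{of Weierstrass type} if on some disc it is part of a Weierstrass system. A preimage $F$ of $G_f$ is of Weierstrass type if the tuple of coordinates of $F^+$ is.
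\end{Def}

After shrinking $B$, we can enlarge a system by an algebraic function of its members, or by the value of a basic function at its members, because the new Jacobian matrix is block triangular. By Cramer's rule we can then also adjoin the derivatives $y_j'$. The class contains exponentials, logarithms, modular forms, theta functions with characteristics, the Jacobi theta functions of positive definite lattices, and $\sigma$, $\zeta$, $\wp$ for fixed or varying lattices. In particular $F^{\mathrm{JW}}(\cdot,M)$ has a meromorphic part of Weierstrass type for each $M$.

In weight $2$ we use the construction of \cite{AM}.

\begin{Prop}\label{prop:two}
Every $f\in S_2(\Gamma)$ has a scalar-valued preimage of Weierstrass type without poles.
\end{Prop}

\begin{proof}
We may assume $f\neq0$. Choose a basis $f_1,\dots,f_g$ of $S_2(\Gamma)$ with period lattice $\ZZ^g+\Omega\ZZ^g$, where $\Omega\in\HH_g$. Put $z(\tau)=(\E_{f_j}(\tau))_j+e$, with $e\in\CC^g$ chosen so that $\theta(\Omega,z(\tau))$ vanishes at no cusp. The function
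\[
\nabla_z\log\theta(\Omega,z)+2\pi i(\Imm\Omega)^{-1}\Imm z
\]
is lattice invariant. Its value at $z(\tau)$ is therefore $\Gamma$-invariant, and $\xi_0$ maps it to $2\pi i(\Imm\Omega)^{-1}(f_j)_j$. So some linear combination of its coordinates is a preimage of $f$. This preimage has finitely many poles on the affine curve $\Gamma\backslash\HH$. By Riemann--Roch there is a rational function with the same principal parts on that curve, and we subtract it. It is algebraic over $\CC(E_4,E_6)$, so the difference is again of Weierstrass type.
\end{proof}

\section{Vector-valued preimages without poles}\label{sec:constr}

For $x=a/c\in\PP^1(\QQ)$ in lowest terms and even $w\geq4$, put $e_{w,x}(\tau)=(c\tau-a)^{-w}$. The normalized Eisenstein series of level one is $E_w=\sum_xe_{w,x}$.

\begin{Lem}\label{lem:unity}
There are finitely many even integers $w>k$ and weakly holomorphic forms $A_w$ of weight $-w$ for $\SL_2(\ZZ)$ such that $\sum_wA_wE_w=1$.
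\end{Lem}

\begin{proof}
Fix $n_0>k/12$ and $\tau\in\HH$, and put $b_x=e_{12,x}(\tau)$. For small $t$,
\[
\sum_{n\geq n_0}E_{12n}(\tau)t^n=\sum_x\frac{(b_xt)^{n_0}}{1-b_xt}.
\]
The right side is meromorphic on $\CC$. It has a pole at each $1/b_x$, since terms with the same pole are equal. Thus the $E_{12n}$ with $n\geq n_0$ have no common zero in $\HH$, and the polynomials $E_{12n}/\Delta^n\in\CC[j]$ generate the unit ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constr}]
(1) By \eqref{eq:equiv}, $F_f(\gamma\tau,M)=\gamma F_f(\tau,\gamma^{-1}M)$. Put $\varphi_f(M)=\overline{\E_f(\infty,M\infty)}$. Then
\[
2iF_f(\tau)=\overline{\E_f(\tau)}+\varphi_f,\qquad \rho(\gamma)\varphi_f=\varphi_f+\overline{r_f(\gamma)}.
\]
So $\xi_0F_f=G_f$, and $F_f$ takes values in the subrepresentation $W_m+\CC\varphi_f$. This has dimension $k$, since $\overline{r_f}$ is not a coboundary by \eqref{eq:ES}. The growth condition follows from \eqref{eq:equiv}, because each $f|\sigma$ is cuspidal.

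(2) Coordinates are taken in the basis $\binom m\ell e_1^\ell e_2^{m-\ell}$. The lattice $\Lambda_f^{k-1}$ is stable under $\SL_2(\ZZ)$. By the definition of $\Lambda_f$ through modular symbols, it contains $\E_f(\infty,M\infty)$. We may therefore replace $\E_f(\tau)$ by $\E_f(\tau,M\infty)$ in $F^{\mathrm{JW}}$. Now $\widehat\zeta(z)=\zeta^+(z)-\pi\overline z/\Vol(\Lambda_f)$ with $\zeta^+$ meromorphic. Hence
\[
F^{\mathrm{JW}}(\tau,M)+\frac{2\pi i}{\Vol(\Lambda_f)}F_f(\tau,M)=M\zeta^+\bigl(M^{-1}\E_f(\tau,M\infty)\bigr).
\]
The right side is meromorphic, and it is equivariant by \eqref{eq:equiv}.

(3) Put $\psi_x=\sum_wA_we_{w,x}$ with $A_w$ as in Lemma~\ref{lem:unity}. Then $\sum_x\psi_x=1$ and $\psi_{\sigma x}(\sigma\tau)=\psi_x(\tau)$ for $\sigma\in\SL_2(\ZZ)$.

Let $N=\max(|a|,|c|)$. The continued fraction of $x=a/c$ expresses $\E_f(\infty,x)$ as a sum of $O(\log2N)$ terms $\sigma\E_{f|\sigma}(0,\infty)$, where $\sigma\in\SL_2(\ZZ)$ has entries $O(N)$. Only finitely many forms $f|\sigma$ occur, so $\E_f(\infty,x)=O(N^m\log2N)$. If $u$ is bounded and $v$ is bounded away from $0$, then $|c\tau-a|\gg N$. Since $w>m+2$, the series
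\[
\widetilde F_f^{\,+}(\tau)=\frac1{2i}\sum_x\psi_x(\tau)\overline{\E_f(\infty,x)}
\]
converges absolutely and locally uniformly, and it is $O(\max_w|A_w(\tau)|)$ on such sets. It is holomorphic, so $\xi_0\widetilde F_f=G_f$. Finally, \eqref{eq:equiv} gives $\widetilde F_f(\sigma\tau)=\sigma\widetilde F_{f|\sigma}(\tau)$ for all $\sigma\in\SL_2(\ZZ)$. This proves equivariance and the growth condition at every cusp.
\end{proof}

\begin{rmk}\label{rmk:dense}
Let $k\geq3$ and $M=\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$. One coordinate of $M^{-1}\E_f(\tau)$ is $\int_\tau^\infty f(t)(t-n)^mdt$. Divided by $(-n)^m$, it tends locally uniformly to the non-constant function $\int_\tau^\infty f(t)dt$. By Rouch\'e's theorem, for large $n$ its image on a given disc contains a disc of radius $\gg n^m$, and so meets $\Lambda_f$. Thus every disc contains a pole of some $F^{\mathrm{JW}}(\cdot,M)$.
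\end{rmk}

\section{Periods and derivations}\label{sec:der}

Our aim is to find derivations that annihilate a given Weierstrass system and move $F^+$. We first describe the basic functions through algebraic connections.

\subsection{Period systems}
A \emph{period system} consists of the following data:
\begin{itemize}
\item a smooth algebraic variety $S=\Gamma_S\backslash\D$ whose universal cover $\D$ is a domain in $\CC^d$, with coordinates $t_1,\dots,t_d$;
\item a representation $\varrho$ of $\Gamma_S$, and an algebraic structure on the associated flat bundle for which the connection is algebraic.
\end{itemize}
Sections of the bundle are $\varrho$-equivariant functions on $\D$. An algebraic frame over a Zariski open set $S^0$ is thus a matrix $\Pi$ with
\[
\Pi(\gamma t)=\varrho(\gamma)\Pi(t),\qquad d\Pi=\Pi\alpha,\qquad d\alpha+\alpha\wedge\alpha=0,
\]
where $\alpha$ is a matrix of regular $1$-forms on $S^0$. Let $K_S$ be the field generated over $\CC(S)$ by the entries of $\Pi$. It contains the coordinates of all rational sections and is stable under rational vector fields on $S$. If all $t_j$ lie in $K_S$, then inverting a Jacobian matrix shows that $K_S$ is stable under the $\partial/\partial t_j$. In that case the derivatives of a function algebraic over $K_S$ are algebraic over $K_S$ as well.

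\begin{Lem}\label{lem:basic}
For each basic function $\phi$ there is a period system on its domain with the following properties.
\begin{enumerate}
\item The $t_j$ lie in $K_S$, and $\phi$ is algebraic over $K_S$.
\item The image of $\varrho$ lies in an algebraic group $\bJ$ whose quotient by a central subgroup is $L\rtimes\bR$. Here $(\bR,L)$ is $(\SL_2,W_n)$ or $(\Sympl_{2g},\CC^{2g})$, and $\Gamma_S\to\bR$ is the monodromy of an abelian scheme over $S$.
\item On every smooth curve $C\to S$, the resulting cocycle $c:\bJ\to L$ defines a class in $\Fil^1H^1(C,L)$.
\end{enumerate}
\end{Lem}

\begin{proof}
It suffices to treat $\E_h$ and $\Theta$.

Let $h\in M_{n+2}(\Gamma')$, where we may assume $\Gamma'\subset\Gamma(3)$. Take $S=\Gamma'\backslash\HH$ and $\varrho=W_1\oplus U(r_h)$. On modular curves we always use Deligne's algebraic structure \cite[II, 5.9]{De1}. Its rational sections are the equivariant meromorphic functions satisfying the growth condition of Section~2.1. Let $\vartheta$ be a non-zero modular form of weight $1$ for $\Gamma(3)$, such as the theta series of the hexagonal lattice. Then $\vartheta\bv$ and $(\E_h,1)$ are sections. Hence $\vartheta$, $\tau$ and the coordinates of $\E_h$ lie in $K_S$. Property (2) holds with $\bJ=W_n\rtimes\SL_2$, and (3) follows from (H2) and (H3).

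For $\Theta$, identify $(\Omega,z,w)$ with $\Xi=\left(\begin{smallmatrix}\Omega&z\\z^t&w\end{smallmatrix}\right)$. Let $\bJ\subset\Sympl_{2g+2}$ be the Jacobi group, acting on $\Xi$ by fractional linear transformations. It is a central extension of $\CC^{2g}\rtimes\Sympl_{2g}$. Let $\Gamma_S\subset\bJ(\ZZ)$ be the inverse image of Igusa's group of level $(4,8)$, and let $\varrho$ be the standard representation.

We use the standard moduli description of this quotient; see \cite[\S10]{De3}, \cite[\S4]{BE}, and \cite{AB} for the connection. The variety $S$ is the Poincar\'e $\mathbb G_m$-torsor of the universal principally polarized abelian variety $\mathcal A$, restricted to the diagonal. This is the torsor of twice the theta divisor, rigidified along the zero section, so $\Theta^2/\theta(\Omega,0)^2$ is a rational function on $S$. The flat bundle is the de Rham realization of the tautological $1$-motive. Its connection is algebraic, and so is its Hodge subbundle, which is spanned by the columns of $\binom{\Xi}{1}$.

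A rational frame of this subbundle has the form $\binom{\Xi b}{b}$ with entries in $K_S$. Hence $\Xi$ has entries in $K_S$. Let $x_1,\dots,x_{g(g+1)/2}$ be algebraically independent rational functions on the base of $\mathcal A$. Their Jacobian determinant with respect to the entries of $\Omega$ lies in $K_S$ and is a meromorphic modular form of weight $g+1$. The quotient of $\theta(\Omega,0)^{2g+2}$ by it is a rational function. Therefore $\Theta^{2g+2}\in K_S$, which proves (1). Property (2) is clear. A morphism $C\to S\to\mathcal A$ gives an abelian scheme over $C$ with a section, whose class is $\pm[c]$. So (3) follows from (H4).
\end{proof}

\subsection{The chain rule}
Let $\M$ be the field of meromorphic functions on a disc $B$, and put $D=d/d\tau$. A \emph{derivation} is any $\CC$-linear derivation $X:\M\to\M$, with no continuity assumed. Derivations from a subfield to $\M$ extend to $\M$. An element is algebraic over a subfield $K\supset\CC$ if and only if every derivation vanishing on $K$ annihilates it.

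Consider a period system and a holomorphic map $y:B\to\D$. After shrinking $B$, its image in $S$ lies in an affine open set $S^0$ with a frame $\Pi$ and \'etale coordinates $x_1,\dots,x_d$. For a regular form $\beta=\sum b_i\,dx_i$ put $\beta(X)=\sum(b_i\circ y)X(x_i\circ y)$. Then $(db)(X)=X(b\circ y)$ for every regular function $b$. We define
\[
P=\Pi\circ y,\qquad \omega(X)=\bigl(XP-P\alpha(X)\bigr)P^{-1}.
\]
The map $\omega$ is $\M$-linear and $\omega(D)=0$. Expanding $[X,X']P$ and using $d\alpha+\alpha\wedge\alpha=0$ gives
\begin{equation}\label{eq:MC}
\omega([X,X'])=X\omega(X')-X'\omega(X)-[\omega(X),\omega(X')].
\end{equation}

\begin{Lem}\label{lem:chain}
Suppose that the $t_j$ lie in $K_S$ and that $\omega(X)=0$. If $\phi$ is holomorphic on $\D$ and algebraic over $K_S$, then
\[
X(\phi\circ y)=\sum_j\Bigl(\frac{\partial\phi}{\partial t_j}\circ y\Bigr)X(t_j\circ y).
\]
\end{Lem}

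\begin{proof}
The equation of $\phi$ over $K_S$ may degenerate along $y(B)$, so we work with Taylor series. Let $\mathcal O$ be the ring of holomorphic functions on the inverse image of $S^0$ in $\D$, which is connected. Write $\partial_i=\partial/\partial x_i$. For $\psi\in\mathcal O$ put
\[
\delta(\psi)=X(\psi\circ y)-\sum_i(\partial_i\psi\circ y)X(x_i\circ y),
\]
and define two series in $\M[[\epsilon_1,\dots,\epsilon_d]]$ by
\[
\iota(\psi)=\sum_\nu(\partial^\nu\psi\circ y)\frac{\epsilon^\nu}{\nu!},\qquad\widehat\delta(\psi)=\sum_\nu\delta(\partial^\nu\psi)\frac{\epsilon^\nu}{\nu!}.
\]
Then $\iota$ is an injective ring homomorphism, and $\widehat\delta(\psi\psi')=\iota(\psi)\widehat\delta(\psi')+\iota(\psi')\widehat\delta(\psi)$.

Let $\mathcal R$ be the ring generated by the regular functions on $S^0$ and the entries of $\Pi$. Since $\omega(X)=0$, the map $\delta$ vanishes on $\mathcal R$. So does $\widehat\delta$, because $\mathcal R$ is stable under the $\partial_i$. Let $Q\neq0$ be a polynomial over $\mathcal R$ of least degree with $Q(\phi)=0$. Then $\iota(Q'(\phi))\widehat\delta(\phi)=0$ and $Q'(\phi)\neq0$, so $\delta(\phi)=0$. In the same way $\delta(t_j)=0$. The claim now follows from $\partial_i\phi=\sum_j(\partial\phi/\partial t_j)\,\partial_it_j$.
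\end{proof}

\subsection{Derivations from monodromy}\label{sec:mono}
Now take finitely many period systems $S_i$ with maps $y^{(i)}:B\to\D_i$. Let $\varrho,\Pi,\alpha,P,\omega$ denote the block sums of the corresponding objects. The Zariski closure of the image of $B$ in $\prod S_i^0$ is irreducible. Let $Z$ be its smooth locus, and shrink $B$ so that it maps into $Z$. The maps $y^{(i)}$ determine homomorphisms $\pi_1(Z)\to\Gamma_{S_i}$. Let $\bG$ be the Zariski closure of $\varrho(\pi_1(Z))$, and let $\fg$ be its Lie algebra.

The next result is a version of \cite[Theorem A]{BCFN}. We include a proof, which follows the method of that paper.

\begin{Prop}\label{prop:AS}
For each $A\in[\fg,\fg]$ there is a derivation $X$ with $X\tau=0$ and $\omega(X)=A$.
\end{Prop}

\begin{proof}
The image of $\omega$ is an $\M$-vector space of matrices. It is stable under $D$, since $D\omega(X)=\omega([D,X])$ by \eqref{eq:MC}. The derivative of a member of its reduced echelon basis vanishes in all pivot positions, and hence is zero. So the image is $\M\otimes\fh$ for a space $\fh$ of constant matrices. By \eqref{eq:MC}, $\fh$ is a Lie algebra.

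Let $\bH$ be the smallest algebraic group whose Lie algebra contains $\fh$. Then $[\Lie\bH,\Lie\bH]=[\fh,\fh]$, and $\bH$ is the stabilizer of a line $\CC e$ in some representation of the general linear group \cite[7.9 and 5.1]{Bo}. We let all matrices act in that representation. Scale $P^{-1}e$ to a vector $b$ with one coordinate equal to $1$. From $X(P^{-1})=-P^{-1}\omega(X)-\alpha(X)P^{-1}$ and $\omega(X)e\in\M e$ we obtain
\begin{equation}\label{eq:line}
Xb+\alpha(X)b\in\M b\qquad\text{for all }X.
\end{equation}
If $X$ vanishes on $\CC(Z)\subset\M$, then $\alpha(X)=0$, and the coordinate $1$ forces $Xb=0$. Hence the coordinates of $b$ generate a finite extension of $\CC(Z)$. This is the function field of a finite \'etale cover $Z'$ of a dense open subset of $Z$, on which we may assume $b$ regular. A smaller disc in $B$ lifts to $Z'$.

Every rational vector field on $Z'$ extends to a derivation. So \eqref{eq:line} shows that $d(\Pi b)=\Pi(db+\alpha b)$ is proportional to $\Pi b$ on the universal cover of $Z'$. The line $\CC\,\Pi b$ is therefore constant, and along the disc it equals $\CC e$. It follows that $\varrho(\pi_1(Z'))\subset\bH$. The image of $\pi_1(Z')$ has finite index in $\pi_1(Z)$, so $\fg\subset\Lie\bH$ and $[\fg,\fg]\subset\fh$. Choose $X$ with $\omega(X)=A$, and replace it by $X-(X\tau)D$.
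\end{proof}

\section{Algebraic independence and the minimal dimension}\label{sec:main}

Let $f_1,\dots,f_r$ be as in Theorem~\ref{thm:scalar}, put $m_j=k_j-2\geq1$, and let $F_j$ be a $W_{m_j}$-valued preimage of $G_{f_j}$, possibly with poles. Until the end of the proof of Theorem~\ref{thm:scalar} we replace $\Gamma$ by $\Gamma\cap\Gamma(3)$ and put $Y=\Gamma\backslash\HH$. Set
\[
T=\bigoplus_jW_{m_j},\qquad F^+=(F_j^+)_j,\qquad c_0=-\tfrac1{2i}(\overline{r_{f_j}})_j.
\]
By \eqref{eq:plus} and \eqref{eq:cocycle}, $(F^+,1)$ is a rational section of the flat bundle $U(c_0)$ on $Y$.

Fix a Weierstrass system $(y_1,\dots,y_n)$ on a disc $B$. We apply Section~\ref{sec:mono} to the following period systems:
\begin{itemize}
\item $S_0=Y$, with representation $U(c_0)$ and $y^{(0)}(\tau)=\tau$;
\item $S_1=Y$, the system of Lemma~\ref{lem:basic} for $h=0\in M_2(\Gamma)$, with $y^{(1)}(\tau)=\tau$;
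\item for each equation $y_a=\phi(y_{b_1},\dots,y_{b_d})$, a system $S_i$ ($i\geq2$) given by Lemma~\ref{lem:basic} for $\phi$, with $y^{(i)}=(y_{b_1},\dots,y_{b_d})$.
\end{itemize}
For $i\geq1$ we write $\bJ_i,\bR_i,L_i,c_i$ for the objects of that lemma. Let $\bG'$ be the image of $\bG$ in $\prod_{i\geq1}\bJ_i$. Then $\bG\subset T\rtimes\bG'$, where $\bG'$ acts on $T$ through $\bR_1=\SL_2$. Since $Z\to Y$ is dominant, the image of $\pi_1(Z)$ has finite index in $\Gamma$. In particular $\bG'$ maps onto $\bR_1$.

\begin{Prop}\label{prop:mono}
The group $\bG$ contains $T$.
\end{Prop}

\begin{proof}
The subgroup $\bG\cap T$ is an $\SL_2$-submodule of $T$. Suppose that it is proper. Then a non-zero equivariant map $\lambda:T\to W_m$ vanishes on it, for some $m\geq1$. By Schur's lemma, $\lambda$ is a linear combination of the projections with $m_j=m$. Our independence hypothesis gives $\lambda c_0=\overline{r_f}$ for a cusp form $f\neq0$. The map $(a,g)\mapsto\lambda(a)$ on $\bG$ descends to an algebraic cocycle
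\[
c:\bG'=\bG/(\bG\cap T)\longrightarrow W_m,
\]
whose restriction to $\pi_1(Z)$ is the pull-back of $\overline{r_f}$.

\emph{Step 1: we express $c$ through the $c_i$.}
Let $\bR$ be the image of $\bG'$ in $\prod\bR_i$, and let $\bN$ be the kernel of $\bG'\to\bR$. The group $\bR$ is reductive by (H1). The restriction of $c$ to $\bN$ is a homomorphism with $c(gng^{-1})=gc(n)$. It vanishes on elements of $\bN$ that are central in $\bG'$, because $W_m$ has no non-zero invariants. By Lemma~\ref{lem:basic}(2), it therefore factors through the image of
\[
(c_i)_{i\geq1}:\bN\longrightarrow\bigoplus_{i\geq1}L_i.
\]
This image is an $\bR$-submodule, hence a direct summand. So there are $\bR$-equivariant linear maps $\mu_i:L_i\to W_m$ such that $c-\sum\mu_ic_i$ vanishes on $\bN$. This difference is an algebraic cocycle of the reductive group $\bR$, and so is a coboundary.

Choose a smooth connected curve $C\to Z$ such that $p:C\to Y$ is non-constant. We have shown that
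\begin{equation}\label{eq:class}
p^*[\overline{r_f}]=\sum_{i\geq1}\mu_{i*}[c_i]\qquad\text{in }H^1(C,W_m).
\end{equation}

\emph{Step 2: each $\mu_i$ has Hodge type $(0,0)$.}
By (H1) it suffices to show that a non-zero flat map $\mu:L_i\to W_m$ on $C$ of pure type has type $(0,0)$. The local system $W_m$ on $C$ is irreducible, so $\mu$ is surjective.

If $L_i=\CC^{2g}$, it has two Hodge types, while $W_m$ has $m+1\geq2$. Surjectivity forces $m=1$ and type $(0,0)$. Suppose instead that $L_i=W_n$. Then $C\to S_i$ is non-constant, since a trivial local system cannot map onto $W_m$. So $L_i$ is irreducible, $n=m$, and $\mu$ is an isomorphism. Again its type is $(0,0)$.

Thus all flat maps $L_i\to W_m$ have type $(0,0)$. The space of these maps is defined over $\QQ$, so $\mu_i$ is a complex linear combination of morphisms of rational variations.

\emph{Step 3: the contradiction.}
By Step 2, (H2) and Lemma~\ref{lem:basic}(3), the right side of \eqref{eq:class} lies in $\Fil^1$. The map $p^*$ is injective, because the image of $\pi_1(C)$ has finite index in $\Gamma$. As a morphism of mixed Hodge structures it is strict for $\Fil$. Hence $[\overline{r_f}]\in\Fil^1H^1(Y,W_m)$. By (H3) and \eqref{eq:ES} this gives $f=0$, a contradiction.
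\end{proof}

\begin{Thm}\label{thm:vector}
The coordinates of $F^+$ are algebraically independent over $K_{S_1}(y_1,\dots,y_n)$.
\end{Thm}

\begin{proof}
For $a\in T$, let $A_a$ be the matrix that acts by $(a',x)\mapsto(xa,0)$ on $U(c_0)$ and by zero on all other blocks. By Proposition~\ref{prop:mono} these matrices lie in $\fg$. They lie in $[\fg,\fg]$, since $\mathfrak{sl}_2T=T$. Proposition~\ref{prop:AS} gives a derivation $X_a$ with $X_a\tau=0$ and $\omega(X_a)=A_a$.

By Lemma~\ref{lem:chain} we may apply $X_a$ to each equation $\Phi_i=0$ using the chain rule. This yields $\sum_j(\partial\Phi_i/\partial y_j)X_ay_j=0$, so $X_ay_j=0$ for all $j$. The same lemma for $S_1$ shows that $X_a$ annihilates the regular functions on $Y$, and hence $\CC(Y)$. Therefore $X_aP_1=0$ and $X_aP_0=A_aP_0$, where $P_i$ is the $i$-th block of $P$. In particular $X_a$ annihilates $K_{S_1}(y_1,\dots,y_n)$.

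Since $(F^+,1)=P_0b$ for a vector $b$ over $\CC(Y)$, we get $X_aF^+=a$. Suppose that a non-zero polynomial over $K_{S_1}(y_1,\dots,y_n)$ vanishes at $F^+$, and take one of least degree. Applying the $X_a$ shows that all its partial derivatives vanish at $F^+$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
We may assume that $(y_1,\dots,y_n)$ is a Weierstrass system. Take $F_j=\widetilde F_{f_j}$, fix $j$, and put $m=m_j$. Let $\langle x^m,y^m\rangle=\det(x,y)^m$ be the invariant pairing on $W_m$. The function $(-2i)^{-m}\langle F_j,\bv^m\rangle$ is a harmonic weak Maass form of weight $-m$ with shadow $f_j$. Its holomorphic part $(-2i)^{-m}\langle F_j^+,\bv^m\rangle$ differs from $H_j$ by a weakly holomorphic modular form.

The field $K_{S_1}$ is stable under $D$ and contains $\tau$, $\vartheta$ and $\CC(Y)$. So it contains all meromorphic modular forms of integral weight for $\Gamma$. It also contains the coordinates of $DF_j^+=\partial F_j/\partial\tau$, because $\vartheta^{-2}DF_j^+$ is a rational section of $\Sym^mW_1$. Hence
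\[
D^\ell H_j-(-2i)^{-m}\langle F_j^+,D^\ell\bv^m\rangle\in K_{S_1}\qquad(\ell\geq0).
\]
The vectors $D^\ell\bv^m$ with $0\leq\ell\leq m$ form a basis of $W_m\otimes\CC(\tau)$. So $H_j,\dots,D^mH_j$ generate the same field over $K_{S_1}$ as the $m+1$ coordinates of $F_j^+$. The result follows from Theorem~\ref{thm:vector}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=2$ is Proposition~\ref{prop:two}, so let $k\geq3$. Theorem~\ref{thm:vector} with $r=1$ gives:
\begin{equation}\label{eq:nogo}
\text{if $g\in S_k(\Gamma)$ and $G_g$ has a $W_m$-valued preimage of Weierstrass type, then $g=0$.}
\end{equation}
An equivariant projection $U\to W_m$ would produce such a preimage of $G_f$. This proves (2), and also $\dim U\geq k$. The form $F_f$ attains this bound. It has no poles, and it is of Weierstrass type because $F_f^+$ is constant. This proves (1).

For (3), note first that $\frac1{2i}(\overline{\E_f}+\E_h,1)$ is a preimage of Weierstrass type with values in $U(\overline{r_f}+r_h)$.

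Conversely, let $\dim U=k$ and let $F$ be a $U$-valued preimage of Weierstrass type. Its image $y$ in the line $U/W_m$ is meromorphic and transforms with a character of $\Gamma$. Suppose that $y$ is not constant. At each cusp $y$ is a complex power of the local parameter times a meromorphic function, so $y'/y$ is a non-zero meromorphic modular form of weight $2$. The function $\partial F/\partial\tau=DF^+$ is meromorphic of weight $2$, and it satisfies the growth condition by Cauchy's estimate. Hence
\[
F-\frac y{y'}\,\frac{\partial F}{\partial\tau}
\]
is a preimage of $G_f$ of Weierstrass type with values in $W_m$. This contradicts \eqref{eq:nogo}.

So $y$ is constant, and it is non-zero by \eqref{eq:nogo}. The character is then trivial, and we may identify $U$ with some $U(c)$ so that $y=\frac1{2i}$. By \eqref{eq:ES}, after a change of splitting we have $c=\overline{r_g}+r_h$ with $g\in S_k(\Gamma)$ and $h\in M_k(\Gamma)$. Then $F-\frac1{2i}(\overline{\E_g}+\E_h,1)$ is a $W_m$-valued preimage of $G_{f-g}$ of Weierstrass type. By \eqref{eq:nogo}, $g=f$.
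\end{proof}

\section{Examples}\label{sec:ex}

We return to the two forms considered in \cite[Section 7]{AFMR}.

\subsection{The $\Delta$-function}
Here the minimal dimension is $12$. The classical identities
\[
E_{14}=E_4^2E_6,\quad 3617E_{16}=1617E_4^4+2000E_4E_6^2,\quad 43867E_{18}=38367E_4^3E_6+5500E_6^3
\]
give
\[
(1728\Delta)^2=\frac{3617}{1617}\,(E_8E_{16}-E_{10}E_{14})+\frac{43867}{5500}\,(E_6E_{18}-E_{10}E_{14}).
\]
Dividing by the left side yields the forms $A_{14},A_{16},A_{18}$ of Lemma~\ref{lem:unity}, and thus an explicit series $\widetilde F_\Delta$ with values in $W_{10}$. Its eleven meromorphic coordinates are algebraically independent over every Weierstrass system. In particular, the components of $F^{\mathrm{JW}}$ do not yield a mock modular form with shadow $\Delta$ by any finite formula in the sense of Definition~\ref{def:W}.

\subsection{A CM form}
For $k\leq5$ the identity $E_4E_8-E_6^2=1728\Delta$ allows the choice
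\[
\psi_{a/c}(\tau)=\frac{E_4(\tau)(c\tau-a)^{-8}-E_6(\tau)(c\tau-a)^{-6}}{1728\,\Delta(\tau)}.
\]
This applies to $f=\eta(3\tau)^8\in S_4(\Gamma_0(9))$, for which the minimal dimension is $4$. Since $f$ has complex multiplication, a multiple of $f$ is the shadow of a mock modular form with algebraic coefficients \cite{ELS}. By Theorem~\ref{thm:scalar}, even this form is not of Weierstrass type.

\begin{thebibliography}{99}
\bibitem{AMR} A. Ahlb\"ack, T. Magnusson, M. Raum, \emph{Eichler integrals and generalized second order Eisenstein series}, arXiv:2203.15462.
\bibitem{AFMR} C. Alfes, J. Funke, M. H. Mertens, E. Rosu, \emph{On Jacobi--Weierstrass mock modular forms}, Adv. Math. 465 (2025), 110147; arXiv:2303.01445.
\bibitem{AGOR} C. Alfes, M. Griffin, K. Ono, L. Rolen, \emph{Weierstrass mock modular forms and elliptic curves}, Res. Number Theory 1 (2015).
\bibitem{AM} C. Alfes, M. H. Mertens, \emph{On Kleinian mock modular forms}, arXiv:2306.14466.
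\bibitem{AB} F. Andreatta, A. Bertapelle, \emph{Universal extension crystals of 1-motives and applications}, J. Pure Appl. Algebra 215 (2011).
\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971).
\bibitem{BE} D. Bertrand, B. Edixhoven, \emph{Pink's conjecture on unlikely intersections and families of semi-abelian varieties}, J. \'Ec. polytech. Math. 7 (2020).
\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.
\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{BO} K. Bringmann, K. Ono, \emph{Lifting cusp forms to Maass forms with an application to partitions}, Proc. Natl. Acad. Sci. USA 104 (2007).
\bibitem{Bro} F. Brown, \emph{A class of non-holomorphic modular forms III: real analytic cusp forms for $\SL_2(\ZZ)$}, Res. Math. Sci. 5 (2018).
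\bibitem{Br} J. H. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.
\bibitem{BF} J. H. Bruinier, J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. 125 (2004).
\bibitem{Ca} L. Candelori, \emph{Harmonic weak Maass forms of integral weight: a geometric approach}, Math. Ann. 360 (2014).
\bibitem{De1} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem{De2} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem{De3} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem{ELS} S. Ehlen, Y. Li, M. Schwagenscheidt, \emph{Harmonic Maass forms associated with CM newforms}, arXiv:2210.07341.
\bibitem{Gu} P. Guerzhoy, \emph{A mixed mock modular solution of the Kaneko--Zagier equation}, Ramanujan J. 36 (2015).
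\bibitem{JKS} G. Jones, J. Kirby, T. Servi, \emph{Local interdefinability of Weierstrass elliptic functions}, arXiv:1402.3963.
\bibitem{Kn} M. Knopp, \emph{Some new results on the Eichler cohomology of automorphic forms}, Bull. Amer. Math. Soc. 80 (1974).
\bibitem{Ma} N. Matthes, \emph{Iterated primitives of meromorphic quasimodular forms for $\SL_2(\ZZ)$}, arXiv:2101.11491.
\bibitem{MR} M. H. Mertens, M. Raum, \emph{Modular forms of virtually real-arithmetic type I: mixed mock modular forms yield vector-valued modular forms}, Math. Res. Lett. 28 (2021).
\bibitem{PT} J. Pila, J. Tsimerman, \emph{Ax--Schanuel and exceptional integrability}, arXiv:2202.04023.
\bibitem{Wi} A. J. Wilkie, \emph{Some local definability theory for holomorphic functions}, in: Model theory with applications to algebra and analysis, Vol. 1, Cambridge Univ. Press, 2008.
\bibitem{Zu} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).
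\end{thebibliography}

\end{document}
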